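# Deinterleaving Finite Memory Processes over Overlapping Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent finite-memory processes are merged by a random switch, and only the merged stream is observed. The components are known to be recoverable when their alphabets are disjoint. We treat alphabets that overlap or coincide, so that the switch is hidden. For memoryless switches we prove a unique factorization theorem: under interleaving, every ergodic hidden Markov process is a product of primes, unique up to memoryless factors. The primes correspond to fundamental weights of a semisimple Lie algebra. It follows that the stream determines the number, rates and laws of the components with memory. This holds for all first-order components, and for all components of any order with positive transition probabilities. When the switch may have memory, uniqueness always fails, but for almost all parameter values the true representation is the only one with the fewest parameters. In both settings a penalized maximum-likelihood scheme is strongly consistent, with no prior bound on the number of components or on any order.

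## I. Introduction

Event logs, network traces and radar pulse trains often combine several sources without recording which source produced each entry. A standard model for such data is the *interleaved Markov process* (IMP). It consists of independent finite-memory *components* $P_1,\dots,P_m$ over alphabets $A_1,\dots,A_m$, and an independent finite-memory *switch* over $\{1,\dots,m\}$. At each step the switch names a component, which emits its next symbol while the others wait. From the symbols alone, the observer must find $m$, the alphabets, the orders and the transition probabilities.

Batu, Guha and Kannan [1] introduced this problem for first-order chains. Seroussi, Szpankowski and Weinberger [2] treated arbitrary orders over disjoint alphabets. They gave conditions for uniqueness and proved that a penalized maximum-likelihood (ML) scheme is strongly consistent. Disjointness is central to their analysis, because a guess of the alphabet partition then reveals the whole switch sequence. They single out overlapping alphabets as a harder problem and leave it open.

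For that problem, [1] has a partial result on two first-order chains under an additional assumption. Later work has been mainly algorithmic. It includes estimation for identical components [3], an EM algorithm for overlapping alphabets [4], and approximate inference for hidden Markov components [5], [6]. Pinsolle et al. [7] note that the scheme of [4] has no consistency proof, and their own theorem again assumes disjointness. We know of no general identifiability or consistency theorem for overlapping alphabets.

With overlap, individual symbols usually cannot be attributed with certainty, so the aim is to recover the model. The stream is a hidden Markov process whose state lists the states of all the sources. Identifiability theory for such processes, as in [8], does not say whether this joint model can be taken apart in more than one way. We prove the following.

1. Under memoryless switches, ergodic hidden Markov processes factor uniquely into primes, up to memoryless factors (Theorem 1).
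2. Under memoryless switches, finite-memory components satisfying a mild explicit condition are determined exactly (Theorem 2). Their number, alphabets and orders are arbitrary, and several of them may be identical.
3. For a switch of any order, and almost all parameters, every competing representation has strictly more parameters than the true one (Theorem 3).
4. Penalized ML recovers the model almost surely in the settings of items 2 and 3 (Theorem 4).

The idea behind the first two results is to consider the Lie algebra generated by the transition matrices of all the components of two competing representations. Ergodicity forces the stationary vectors to be highest weight vectors. Interleaving then becomes addition of highest weights.

Several ingredients are classical. These include linear representations and shuffle products of series [9], [10], and the multiplication rule for highest weight matrix coefficients, familiar from generalized minors [11]. Unique shuffle factorization of *polynomials* follows from Radford's theorem [12], as noted in [13], but it does not apply to the infinite series that describe processes. Our consistency proof adapts the type-counting argument of [2], with a penalty that grows faster than the model size, as in [14], [15].

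Section II sets up the model. Section III states the uniqueness results, which are derived in Appendix A. Section IV presents the deinterleaving scheme, which is analyzed in Appendix B.

## II. Preliminaries

### A. Definitions

Fix a finite alphabet $\mathcal A$. A *series* is a function $f:\mathcal A^*\to\mathbb C$. We identify a stationary process with the series of its string probabilities. A *linear representation* of $f$ consists of a row vector $\pi$, square matrices $\rho(a)$ and a column vector $v$ such that

$$f(u)=\pi\rho(u)v,\qquad \rho(u_1\cdots u_n)=\rho(u_1)\cdots\rho(u_n).$$

We write $\rho[x]=\sum_a x_a\rho(a)$ and $Q=\sum_a\rho(a)$. The *rank* of $f$ is the least dimension of a representation, and a representation of that dimension is *minimal*.

We use three standard facts [9, Ch. 2]. A representation is minimal if and only if the vectors $\rho(u)v$ span the column space and the vectors $\pi\rho(u)$ span the row space. Every representation has a minimal one as a subquotient. Any two minimal representations of $f$ are similar.

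A *hidden Markov process* (HMP) has nonnegative matrices $\rho(a)$, an irreducible stochastic matrix $Q$, the stationary vector $\pi$, and $v=\mathbf 1$.

A *table* of order $k$ over an alphabet $B$ gives a distribution $T(\cdot|s)$ for each context $s\in B^k$. Its matrix for the symbol $c$ has the entry $T(c|s)$ in row $s$ and in the column of the context that follows $s$ when $c$ is emitted. All its other entries are zero. A *finite-memory process* is the stationary process of a table on a recurrent class of contexts, and its order is the least possible $k$. Such a process is an HMP. Zero probabilities and periodicity are allowed.

### B. IMPs and shuffle products

A *structure* $\mathsf M$ consists of nonempty alphabets $A_1,\dots,A_m\subseteq\mathcal A$, component orders $k_1,\dots,k_m$, and a switch order $k_{\rm w}$. By convention $k_i=0$ if $|A_i|=1$, and $k_{\rm w}=0$ if $m=1$. Put $d_i=|A_i|^{k_i}$ and $d_{\rm w}=m^{k_{\rm w}}$. A parameter $\theta$ lists the tables of the components and of the switch. It ranges over a compact polytope $\Theta_{\mathsf M}$ of dimension

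$$\kappa(\mathsf M)=\sum_i d_i(|A_i|-1)+d_{\rm w}(m-1).$$

Let $\rho_i(a)$ and $\sigma(i)$ be the matrices of these tables, with $\rho_i(a)=0$ for $a\notin A_i$. The joint chain has $D=d_{\rm w}\prod_i d_i$ states, and its matrices are

$$\rho(a)=\sum_{i=1}^m \sigma(i)\otimes I\otimes\cdots\otimes\rho_i(a)\otimes\cdots\otimes I. \tag{1}$$

We say that $(\mathsf M,\theta)$ *represents* $P$ if the stationary chain on some recurrent class of joint states emits $P$.

The *shuffle product* of two series is

$$(f*g)(u_1\cdots u_n)=\sum_{S\subseteq\{1,\dots,n\}}f(u_S)\,g(u_{S^c}),$$

where $u_S$ is the subsequence indexed by $S$. This product is commutative and associative. It is represented by the matrices $\rho_f(a)\otimes I+I\otimes\rho_g(a)$, together with the tensor products of the end vectors.

Put $P^{(w)}(u)=w^{|u|}P(u)$. If a memoryless switch selects component $i$ with probability, or *rate*, $w_i>0$, then the interleaved process is

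$$P=P_1^{(w_1)}*\cdots*P_m^{(w_m)}. \tag{2}$$

## III. Uniqueness of IMP representations

### A. Unique factorization

Call an eigenvalue *leading* if it is algebraically simple and its real part exceeds that of every other eigenvalue. A *Perron series* is a series with a representation in which $Q$ has a leading eigenvalue, $\pi$ and $v$ are its left and right eigenvectors, and $\pi v=1$. For every HMP $P$ and every $w>0$, the series $P^{(w)}$ is Perron. Shuffle products of Perron series are Perron.

The Perron series of rank one are

$$e_c(u_1\cdots u_n)=c_{u_1}\cdots c_{u_n},\qquad c\in\mathbb C^{\mathcal A}.$$

Since $e_c*e_{c'}=e_{c+c'}$ and $e_0$ is the identity, we call them *units*. The series $P^{(w)}$ is a unit exactly when $P$ is memoryless. Write $f\sim g$ if $f=g*e_c$ for some $c$.

A Perron series is *prime* if it is neither a unit nor a product of two Perron series that are not units. Whether $P^{(w)}$ is prime does not depend on $w>0$.

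**Theorem 1.** *Every Perron series is a unit times a finite shuffle product of primes. The primes are unique up to order and $\sim$.*

In particular, suppose that two interleavings of prime HMPs by memoryless switches give the same process. Then they have the same number of components, and the scaled components $P_i^{(w_i)}$ agree up to order and $\sim$. The relation $\sim$ cannot be removed for HMPs, since memoryless noise can be absorbed into any component.

Primality is easy to certify. Call a matrix with leading eigenvalue $\xi_0$ *resonant* if it has eigenvalues $\xi,\xi',\xi''\ne\xi_0$, not necessarily distinct, with $\xi+\xi'=\xi_0+\xi''$.

**Proposition 1.** *Let $f$ be a Perron series that is not a unit, with minimal representation $\rho$. Suppose that some $\rho[x]$ has a leading eigenvalue and is not resonant, or that some $\rho[x]$ has rank one. Then $f$ is prime.*

Thus an HMP whose hidden transition matrix is not resonant is prime or memoryless, whatever its emission probabilities. This covers every two-state HMP. It also covers almost every transition matrix of each size, because resonance forces the vanishing of a polynomial that is nonzero at matrices with equal rows.

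The general test for equality of two HMPs uses strings about as long as the number of states, which here is exponential in $m$. For interleavings, much shorter strings suffice.

**Corollary 1.** *Consider two interleavings of HMPs by memoryless switches. Let $N$ be the sum of the squared ranks of all the components in both. If the two processes agree on strings of length at most $N$, they are equal.*

### B. Finite-memory components and memoryless switches

**Theorem 2.** *Let $P$ be given by (2), where each $P_i$ is a finite-memory process that is memoryless or prime. A finite-memory process that is not memoryless is prime under any one of these conditions:*

1. *its order is one;*
2. *some symbol can be repeated indefinitely, as happens when all transition probabilities are positive;*
3. *its transition matrix is not resonant.*

*Then every representation of $P$ by finite-memory components and a memoryless switch with positive rates has the same non-memoryless components, with the same rates and multiplicities. The vector $\sum w_iP_i(\cdot)$, summed over the memoryless components, is also the same.*

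**Remarks.** No condition is imposed on the competing components, and there is no exceptional set of parameter values. For example, any number of first-order chains on the common alphabet $\{0,1\}$ can be separated, even if they have equal marginals and equal rates. The only ambiguity is the splitting and merging of memoryless components, which already occurs over disjoint alphabets [2].

**Example 1.** Some finite-memory processes are not prime. Let $f_c$ be the Perron series with

$$\rho(a)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \rho(b)=\begin{pmatrix}0&0\\c&0\end{pmatrix},$$

and take $c=\sqrt{-1}/2$. Let $v_1,v_2$ be the standard basis. In the tensor product for $f_c*f_{\bar c}$, the letters $a,a,b,b$ carry $v_2\otimes v_2$ around a cycle of four independent vectors, with total weight $4c\bar c=1$. All other transitions vanish, using $c+\bar c=0$. Hence $f_c*f_{\bar c}$ is the periodic process $\cdots aabb\,aabb\cdots$.

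The factors in this example are not processes, so it exhibits no ambiguous IMP. We do not know whether Theorem 2 holds without the primality hypothesis. Without it, Theorem 1 and Lemma 4 below still leave only finitely many possibilities for the non-memoryless components.

### C. Switches with memory

If the switch may have memory, Theorem 2 has no literal analogue. Given any HMP, create one component for each pair $(a,s)$ of an emitted symbol and the state then entered, and let this component always emit $a$. Let a first-order switch move from $(a,s)$ to $(a',s')$ with probability $\rho(a')_{s,s'}$. This reproduces the HMP. So every IMP also has a representation with constant components, and some notion of economy is needed. The number of parameters suffices.

Call $\theta$ *generic* if its $\kappa$ free coordinates are algebraically independent over $\mathbb Q$. Lebesgue-almost every $\theta$ is generic.

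**Theorem 3.** *Let $\mathsf M$ have $m\ge2$ components, with arbitrary alphabets, orders $k_i\ge1$, and a switch of any order. Let $\theta$ be generic, and let $(\mathsf M,\theta)$ represent $P$. If $(\mathsf M',\theta')$ also represents $P$ and $\kappa(\mathsf M')\le\kappa(\mathsf M)$, then the two representations differ only in the numbering of the components.*

The competitor is otherwise unrestricted. It may have memoryless components, zero probabilities and different orders. The hypothesis $m\ge2$ is necessary, since a single chain can be rewritten as a switch over constant components at no cost in parameters.

## IV. The deinterleaving scheme

Let $P_{\theta,s}$ be the law of the output when the joint chain starts in state $s$. For a sample $z^n$, define

$$\hat P_{\mathsf M}(z^n)=\max_{\theta\in\Theta_{\mathsf M},\,s}P_{\theta,s}(z^n),\qquad C_{\mathsf M}(z^n)=-\log\hat P_{\mathsf M}(z^n)+\beta\,\kappa(\mathsf M)^2\log(n+1).$$

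Given a class $\mathfrak M$ of structures, the scheme returns a minimizer $\hat{\mathsf M}$ of $C_{\mathsf M}$ over $\mathfrak M$, together with an ML parameter $\hat\theta\in\Theta_{\hat{\mathsf M}}$. Ties are broken arbitrarily.

**Theorem 4.** *Let $\beta>4$, and let $z^n$ be a sample from $P$. The following statements hold almost surely, up to the numbering of the components.*

1. *Let $P$ be as in Theorem 3, and let $\mathfrak M$ contain all structures. Then $\hat{\mathsf M}=\mathsf M$ for all large $n$, and $\hat\theta\to\theta$.*
2. *Let $P$ be as in Theorem 2, and let $\mathfrak M$ consist of all structures with $k_{\rm w}=0$. For all large $n$, the components of positive order in $\hat{\mathsf M}$ have exactly the number, alphabets and orders of the non-memoryless $P_i$. Their rates converge to the true rates, and their transition probabilities converge at every context of positive probability. The combined memoryless part also converges.*

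**Remarks.** The scheme needs no bound on $m$ or on the orders. We have not tried to minimize the penalty. The theorem concerns the global maximum of the likelihood, and we make no claim about computing it efficiently.

## Appendix A. Uniqueness of IMP representations: derivations

### A. Derivation of Theorem 1, Proposition 1 and Corollary 1

We use standard facts on complex Lie algebras [16]. For a semisimple algebra $\mathfrak s$, let $\mathfrak h$ be a Cartan subalgebra, with simple roots $\alpha_j$ and fundamental weights $\omega_j$. Let $V_\lambda$ be the irreducible module with highest weight $\lambda=\sum_j\lambda_j\omega_j$.

- **(L1)** The weight $\lambda$ has multiplicity one in $V_\lambda$. Also, $\lambda-\alpha_j$ is a weight exactly when $\lambda_j>0$, and all remaining weights arise from these by subtracting simple roots. If $\lambda-\omega_i-\omega_j$ is dominant, with $i=j$ allowed, then $\lambda-\alpha_i-\alpha_j$ is a weight.
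- **(L2)** The tensor product of the highest weight vectors of $V_\lambda$ and $V_\mu$ generates a copy of $V_{\lambda+\mu}$.
- **(L3)** The semisimple part of any $Z\in\mathfrak s$ is conjugate to some $H_Z\in\mathfrak h$ with $\operatorname{Re}\alpha_j(H_Z)\ge0$ for all $j$. The eigenvalues of $Z$ on $V_\lambda$ are the numbers $\nu(H_Z)$, where $\nu$ runs over the weights with multiplicity. Their largest real part is $\operatorname{Re}\lambda(H_Z)$.
- **(L4)** A Lie algebra with a faithful, completely reducible, finite-dimensional module is the direct sum of its center and a semisimple ideal.

**Lemma 1.** *A minimal representation of a Perron series satisfies the defining conditions of a Perron series, and it is irreducible.*

*Proof.* Passing to a subquotient can only remove eigenvalues, and the eigenvectors $\pi,v$ survive because $\pi v=1$. The spectral projection $v\pi$ is a polynomial in $Q$. So the algebra generated by the $\rho(a)$ contains every $\rho(u)v\pi\rho(u')$. By minimality, these span all matrices. ∎

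**Lemma 2.** *Let $f_1,\dots,f_r$ be Perron series. There are a semisimple Lie algebra $\mathfrak s$ with generators $\bar a$, $a\in\mathcal A$, a set $\Sigma$ of its fundamental weights, and Perron series $F_\lambda$ indexed by the nonnegative integer combinations of $\Sigma$, such that:*

1. *the action of the $\bar a$ on $V_\lambda$ is a minimal representation of $F_\lambda$;*
2. *$F_\lambda*F_\mu=F_{\lambda+\mu}$;*
3. *$F_\lambda\sim F_\mu$ only if $\lambda=\mu$;*
4. *each $f_i$ satisfies $f_i\sim F_{\lambda^i}$ for some $\lambda^i$.*

*Proof.* Take minimal representations $\rho_i$ on spaces $V_i$. Let $\bar a$ be the direct sum over $i$ of the traceless parts of the $\rho_i(a)$, and let $\mathfrak s$ be the Lie algebra that the $\bar a$ generate. By Lemma 1, each $V_i$ is an irreducible $\mathfrak s$-module. A central element acts on $V_i$ as a scalar of trace zero, and so it vanishes. By (L4), $\mathfrak s$ is semisimple (possibly zero).

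Let $H$ be the semisimple part of $\bar Q=\sum_a\bar a$. Choose $\mathfrak h\ni H$ and the simple roots so that $\operatorname{Re}\alpha_j(H)\ge0$ for all $j$. Put

$$\Sigma=\{\omega_j:\operatorname{Re}\alpha_j(H)>0\}.$$

By (L1), $\bar Q$ has a leading eigenvalue on $V_\lambda$ exactly when $\lambda$ is a combination of $\Sigma$. This eigenvalue is $\lambda(H)$. Its spectral projection $E_\lambda$ is the projection onto the highest weight line along the other weight spaces. Define

$$F_\lambda(u_1\cdots u_n)=\operatorname{tr}_{V_\lambda}(E_\lambda\bar u_1\cdots\bar u_n).$$

This is a Perron series, and irreducibility gives claim 1. The product $F_\lambda*F_\mu$ is the highest weight matrix coefficient of $V_\lambda\otimes V_\mu$, so (L2) gives claim 2.

Multiplying a series by $e_c$ adds $c_aI$ to its matrix for $a$, and preserves minimality. Suppose that $F_\lambda=F_\mu*e_c$. Comparing traces in the two similar minimal representations gives $c=0$. The modules are then isomorphic, which proves claim 3.

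Finally, write $V_i=V_{\lambda^i}$. On this space $\bar a$ differs from $\rho_i(a)$ by a scalar. Hence $\bar Q$ has a leading eigenvalue there, with the same spectral projection as $\sum_a\rho_i(a)$. This proves claim 4. ∎

**Lemma 3.** *In Lemma 2, $f_i$ is prime if and only if $\lambda^i$ is a fundamental weight.*

*Proof.* The algebra $\mathfrak s$ maps onto the algebra constructed from $f_i$ alone. It is therefore the direct sum of a copy of that algebra and an ideal acting trivially on $V_i$. So whether $\lambda^i$ is fundamental does not depend on the other members of the family.

The series $F_\lambda$ is a unit exactly when $\lambda=0$. If $\lambda^i$ is nonzero and not fundamental, claim 2 of Lemma 2 splits $f_i$ into two non-units. Conversely, suppose that $f_i=g*h$ with non-units $g,h$. Applying Lemma 2 to $f_i,g,h$ expresses the weight of $f_i$ as a sum of two nonzero dominant weights. ∎

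*Proof of Theorem 1.* If $f\sim F_\lambda$, then $f$ is a unit times the product of $\lambda_j$ copies of each $F_{\omega_j}$. These factors are prime by Lemma 3.

Given two factorizations, apply Lemma 2 to all the primes in both. Each prime is equivalent to some $F_{\omega_j}$, and the two sums of fundamental weights are equal. The fundamental weights are linearly independent, so the two lists agree. ∎

*Proof of Proposition 1.* Apply Lemma 2 to $f$ alone, and suppose that $f\sim F_\lambda$ is not prime. Then $\lambda-\omega_i-\omega_j$ is dominant for some $i,j$.

Let $Z\in\mathfrak s$ be the traceless part of $\rho[x]$. If $Z$ has a leading eigenvalue, it is $\lambda(H_Z)$. The weights $\lambda-\alpha_i$, $\lambda-\alpha_j$ and $\lambda-\alpha_i-\alpha_j$ then show that $Z$ is resonant, and hence so is $\rho[x]$. This proves the first criterion.

Now let $\rho[x]$ have rank one. If it is not nilpotent, a multiple of it has spectrum $1,0,\dots,0$, and the first criterion applies. Otherwise $\rho[x]$ is a nilpotent element of $\mathfrak s$. By the Jacobson–Morozov theorem it lies in an $\mathfrak{sl}_2$-triple. Let $Z$ now denote the neutral element of this triple.

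Since $\rho[x]$ has rank one, $Z$ has spectrum $1,-1,0,\dots,0$ on $V_\lambda$. So $\lambda(H_Z)=1$. Each $\omega_l(H_Z)$ is the top weight of an $\mathfrak{sl}_2$-module, and hence is a nonnegative integer. One of $\omega_i(H_Z)$ and $\omega_j(H_Z)$ must therefore vanish, say the latter.

Then $Z$ has only zero eigenvalues on $V_{\omega_j}$. Since $\omega_j-\alpha_j$ is a weight of that module, $\alpha_j(H_Z)=0$. The weight $\lambda-\alpha_j$ now makes $1$ a multiple eigenvalue of $Z$ on $V_\lambda$, a contradiction. ∎

*Proof of Corollary 1.* Apply Lemma 2 to all the scaled components. The two processes become $F_\lambda*e_c$ and $F_\mu*e_{c'}$, and $\dim\mathfrak s<N$.

Let $W_n$ be the span of the iterated brackets $[\cdots[\bar a_1,\bar a_2],\dots,\bar a_t]$ with $2\le t\le n$. These spaces increase strictly until they reach $[\mathfrak s,\mathfrak s]=\mathfrak s$. Hence $W_N=\mathfrak s$.

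Expand such a bracket $L$ as a linear combination of strings of length $t$. Scalar matrices cancel in brackets, so the linear extension of $F_\lambda*e_c$ takes the value $\operatorname{tr}(E_\lambda L)$ on this combination. The hypothesis thus gives $\operatorname{tr}(E_\lambda Z)=\operatorname{tr}(E_\mu Z)$ for all $Z\in\mathfrak s$. Taking $Z\in\mathfrak h$ yields $\lambda=\mu$. Strings of length one then yield $c=c'$. ∎

### B. Derivation of Theorem 2

For a Perron series $f$, let $\ell_a(f)$ be the least real part of an eigenvalue of $\rho(a)$ in a minimal representation.

**Lemma 4.** *We have $\ell_a(f*g)=\ell_a(f)+\ell_a(g)$. Let $P$ be a finite-memory process that is not memoryless. Then $\ell_a(P^{(w)})=0$ for all $a$ and all $w>0$, and each of the three conditions in Theorem 2 makes $P$ prime.*

*Proof.* By (L3),

$$\ell_a(F_\lambda*e_c)=\operatorname{Re}c_a-\operatorname{Re}\lambda(H_{-\bar a}),$$

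which is additive in $(\lambda,c)$.

Let $P$ have order $k$. In its representation on contexts, $\rho(a)^k$ has at most one nonzero column. So $\rho(a)$ has at most one nonzero eigenvalue, counted with multiplicity, and that eigenvalue is $P(a|a^k)>0$. The same is true in the minimal representation, whose dimension is at least two. Hence $\ell_a=0$.

If $k=1$ and $P(a)>0$, then $\rho(a)$ has rank one. If $P(a^n)>0$ for all $n$, then $\rho(a)$ is not nilpotent in the minimal representation. Its spectrum is then $P(a|a^k),0,\dots,0$, which is not resonant. Finally, a nonresonant transition matrix stays nonresonant on passing to the minimal representation. Proposition 1 applies in each case. ∎

**Lemma 5.** *An interleaving $R$ of two or more non-memoryless finite-memory processes $P_i$, by a memoryless switch with positive rates, does not have finite memory.*

*Proof.* Suppose that $R$ has order at most $k$, where $k\ge1$. It is neither a unit nor a prime. By Lemma 4, no symbol can be repeated indefinitely in $R$, and hence none can in any $P_i$.

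Let $u$ label a cycle in the context graph of $P_i$, and let $a$ be a symbol emitted by some $P_j$ with $j\ne i$. Every window of length $k+1$ in $(u^ka)^n$ consists of a substring of $uuu\cdots$ with at most one inserted $a$. Each such window has positive probability under $R$, since $P_j$ can supply the inserted symbol. The Markov property then gives

$$R((u^ka)^n)>0\quad\text{for all }n. \tag{3}$$

If no two components share a symbol, (3) forces $P_j(a^n)>0$ for all $n$, a contradiction.

Otherwise, choose a symbol $a$ emitted by two components. Let $\delta<1$ be the largest frequency of $a$ on a cycle of any component, attained by a cycle $u$ of $P_i$. Some $P_j$ with $j\ne i$ emits $a$, so (3) holds. Decomposing paths into cycles shows that a string of length $t$ with positive probability under $R$ contains at most $\delta t+O(1)$ copies of $a$. But $a$ has frequency greater than $\delta$ in $u^ka$, which contradicts (3). ∎

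*Proof of Theorem 2.* The primality criteria were proved in Lemma 4. Let a second representation have components $P'_j$ and rates $w'_j$. By Theorem 1, the prime components of the first representation can be partitioned into nonempty sets $S_j$, one for each non-memoryless $P'_j$, so that

$$(P'_j)^{(w'_j)}=e_c*\prod_{i\in S_j}P_i^{(w_i)}.$$

Here the product is the shuffle product, and $c$ depends on $j$.

Evaluation at single symbols shows that $c$ is real. Applying $\ell_a$ to both sides gives $c=0$. Summing over single symbols now gives $w'_j=\sum_{i\in S_j}w_i$. Thus $P'_j$ is an interleaving of the $P_i$ with $i\in S_j$, and Lemma 5 gives $|S_j|=1$.

This matches the non-memoryless components and their rates. Evaluating (2) at single symbols then matches the memoryless parts. ∎

### C. Derivation of Theorem 3

We will show that, in an eigenbasis of one generic matrix $\rho[x]$, the zero pattern of a second matrix $\rho[y]$ displays the factors in (1). We begin with a single table.

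**Lemma 6.** *Let $T$ be a table of order $k\ge1$ over an alphabet $B$ with $b\ge2$ symbols. Let $\tau(c)$ be its matrices, and put $d=b^k$. Suppose that its free parameters are algebraically independent over an algebraically closed field $K\subset\mathbb C$. For $\xi\in(K\setminus\{0\})^B$ and $h\in B$, put*

$$\gamma_h(\xi)=\prod_{c\in B}(\xi_c/\xi_h)^{d/b}.$$

1. *If some $\gamma_h(\xi)\ne1$, then $\tau[\xi]$ has $d$ distinct nonzero eigenvalues, with Galois group $S_d$ over $K(T)$. If also $\eta\in K^B$ is not a multiple of $\xi$, then all off-diagonal entries of $\tau[\eta]$ in an eigenbasis of $\tau[\xi]$ are nonzero.*
2. *If $1,\gamma_h(\xi),\gamma_h(\xi')$ are distinct for some $h$, then $E\tau(c)E'\ne0$ for every $c$ and all spectral projections $E$ of $\tau[\xi]$ and $E'$ of $\tau[\xi']$.*

*Proof.* Fix a de Bruijn cycle. It visits each context once and emits each symbol $d/b$ times. Specialize $T$ to follow this cycle, except that in context $h^k$ it emits $h$ with an indeterminate probability $p$. The only simple cycles are now the de Bruijn cycle and one loop. So the characteristic polynomial of $\tau[\xi]/\xi_h$ is

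$$g(z)=z^d-pz^{d-1}-(1-p)\gamma,\qquad \gamma=\gamma_h(\xi).$$

In particular, $\det\tau[\xi]$ is not identically zero.

For $\gamma\ne1$, the equation $g=0$ expresses $p$ as the rational function $(z^d-\gamma)/(z^{d-1}-\gamma)$, of degree $d$. The Galois group over $K(p)$ is therefore transitive. The cycle type of inertia at a value of $p$ is given by the multiplicities of the roots of $g$ there. At $p=1$ we obtain a $(d-1)$-cycle, so the group is doubly transitive.

For $p\ne1$, a multiple root occurs exactly when

$$\Delta_\gamma(p)=(d-1)^{d-1}p^d+d^d\gamma(1-p)=0.$$

In that case $z=(d-1)p/d$ is a double root and all other roots are simple. So the group contains a transposition, and it is $S_d$.

If $\gamma'\notin\{1,\gamma\}$, then $\Delta_\gamma$ and $\Delta_{\gamma'}$ have no common zero. The joint group of the two polynomials thus contains a transposition paired with the identity, and it is $S_d\times S_d$. The Galois group of a separable specialization embeds in the original group [17, Ch. VII, §2]. Hence both conclusions hold over $K(T)$.

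In part 2, the matrices $E\tau(c)E'$ are therefore Galois conjugates of one another. Their sum is $\tau(c)\ne0$, so none vanishes.

Similarly, in part 1 either all the off-diagonal entries vanish or none does. If all vanish, then

$$0=[\tau[\xi],\tau[\eta]]=\sum_{c,c'}(\xi_c\eta_{c'}-\eta_c\xi_{c'})\,\tau(c)\tau(c').$$

The matrices $\tau(c)\tau(c')$ are linearly independent. For $k\ge2$, they are nonzero and supported on disjoint sets of columns. For $k=1$, the only nonzero column of $\tau(c)\tau(c')$ is column $c'$, which is a nonzero multiple of column $c$ of the invertible matrix $T$. Hence $\eta$ is a multiple of $\xi$. ∎

In the setting of Lemma 6 we will also use the formula

$$\operatorname{tr}\tau[\xi]=\sum_c\xi_c\,T(c|c^k). \tag{4}$$

The probabilities in (4) belong to different contexts, so they are algebraically independent over $K$.

Now let $\mathsf M$ be any structure whose alphabets together contain at least two symbols, and let $\theta$ be generic. Choose $x,y\in\mathbb C^{\mathcal A}$ whose coordinates are jointly algebraically independent over $\mathbb Q(\theta)$. Put

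$$X=\rho[x],\quad Y=\rho[y],\quad X_i=\rho_i[x],\quad Y_i=\rho_i[y],\quad J=\{i:d_i\ge2\}.$$

An *address* is a tuple $\xi=(\xi_1,\dots,\xi_m)$ in which $\xi_i$ is an eigenvalue of $X_i$.

**Lemma 7.** *Each $X_i$ has simple spectrum, and so does $X$. The eigenvectors of $X$ are joint eigenvectors of the $X_i$, with $d_{\rm w}$ of them at each address. In this eigenbasis, an off-diagonal entry of $Y$ is nonzero if and only if the two addresses differ in at most one coordinate. Moreover, the $\rho(a)$ generate the full matrix algebra, and so do the $\rho_i(a)$ for each $i$.*

*Proof.* For $i\in J$, let $K_i$ be the algebraic closure of the field generated by $x$, $y$ and all parameters outside component $i$. By Lemma 6, $X_i$ has distinct nonzero eigenvalues with Galois group $S_{d_i}$, and $Y_i$ has nonzero off-diagonal entries in its eigenbasis.

For every component, let $\eta_i$ be the diagonal entry of $Y_i$ belonging to the eigenvalue $\xi_i$. We claim that, for $i\in J$ and any other eigenvalue $\xi_i'$ of $X_i$,

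$$\xi_i\notin K_i,\qquad \xi_i'/\xi_i\notin K_i,\qquad \eta_i/\xi_i\notin K_i. \tag{5}$$

The first statement follows from transitivity. If the second failed, all ordered pairs of distinct eigenvalues would have the same ratio. This forces $d_i=2$ and $\operatorname{tr}X_i=0$, contrary to (4). If the third failed, transitivity would give $\operatorname{tr}Y_i=c\operatorname{tr}X_i$ with $c\in K_i$. By (4), $y_a=cx_a$ for all $a\in A_i$, which is impossible.

Use the product of the eigenbases of the $X_i$. By (1), $X$ is block diagonal, with the block $\sigma[\xi]$ at address $\xi$. The corresponding diagonal block of $Y$ is $\sigma[\eta]$. Between addresses differing only in coordinate $i$, the block of $Y$ is a nonzero multiple of $\sigma(i)$. All other blocks of $Y$ vanish.

If $d_{\rm w}=1$, the eigenvalues of $X$ are the numbers $\sum_iw_i\xi_i$. They are distinct because the rates are generic, and the stated pattern follows.

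Suppose that $d_{\rm w}\ge2$. We apply Lemma 6 to the switch, over the algebraic closure of the field generated by $x$, $y$ and the component parameters. Its part 1 applies at every address, for the following reasons.

- If $h\in J$, then $\xi_j,\eta_j\in K_h$ for all $j\ne h$. By (5), $\gamma_h(\xi)\ne1$, and $\eta$ is not a multiple of $\xi$.
- If $J=\emptyset$, then $\xi_j=\sum_aP_j(a)x_a$ and $\eta_j=\sum_aP_j(a)y_a$. The $P_j$ are not all equal, because $\theta$ is generic and at least two symbols occur. So some ratio $\xi_j/\xi_{j'}$ is transcendental, and the $\gamma_h(\xi)$ cannot all be $1$. Again $\eta$ is not a multiple of $\xi$.

Thus each $\sigma[\xi]$ has an irreducible characteristic polynomial, and $Y$ has the stated pattern within each address. Distinct addresses give distinct traces by (4), and hence disjoint spectra. So $X$ has simple spectrum.

If $\xi$ and $\xi'$ differ only in coordinate $i$, then (5) shows that $1,\gamma_i(\xi),\gamma_i(\xi')$ are distinct. Part 2 of Lemma 6 gives the rest of the pattern.

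Finally, the algebra generated by the $\rho(a)$ contains the rank-one spectral projections of $X$. It therefore contains the matrix units at all nonzero entries of $Y$. These entries form a strongly connected graph, so the algebra is full. The same argument applies to $X_i$ and $Y_i$. ∎

In particular, for generic $\theta$ the joint chain is irreducible, and (1) is a minimal representation.

**Lemma 8.** *The conclusion of Theorem 3 holds whenever $\theta'$ is generic, with no assumption on $\kappa(\mathsf M')$.*

*Proof.* Both linear representations are minimal. We may therefore identify their spaces so that $\rho(a)=\rho'(a)$ for all $a$. Choose $x,y$ with coordinates algebraically independent over $\mathbb Q(\theta,\theta')$. Let $\Gamma$ be the graph on the eigenvectors of $X$ whose edges are the nonzero off-diagonal entries of $Y$. Lemma 7 describes this one graph in terms of either structure.

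*Recovering the addresses.* Since $|J|=m\ge2$, the graph $\Gamma$ is not complete, and so $|J'|\ge2$. For either structure, two vertices then have the same address exactly when they have the same closed neighborhood. Hence $d_{\rm w}=d'_{\rm w}$.

If $d_{\rm w}=1$, both switches are memoryless and all tables are positive, so Theorem 2 finishes the proof. Assume from now on that $d_{\rm w}\ge2$.

Merging vertices with equal addresses gives a Cartesian product of complete graphs, in which each edge changes one coordinate. Two edges change the same coordinate exactly when they are linked by a sequence of steps, each passing to another edge of a triangle or to the opposite edge of an induced four-cycle. Deleting one such class of edges leaves the level sets of that coordinate as the connected components.

So $\Gamma$ determines a bijection from $J$ to $J'$ under which corresponding coordinates have the same level sets. Viewed as operators on the joint space, corresponding matrices $X_i$ and $X_i'$ are thus polynomials in one another.

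*Recovering the tensor factors.* The admissible vectors $x$ have full measure, and there are finitely many bijections. Hence one bijection occurs for a set of $x$ spanning $\mathbb C^{\mathcal A}$. Renumber the components so that it is the identity.

Let $\mathcal B_i$ and $\mathcal B_i'$ be the full matrix algebras of the $i$th component factors in the two structures. By linearity in $x$, we have $\rho_i'(a)\in\mathcal B_i$ and $\rho_i(a)\in\mathcal B_i'$. By Lemma 7, $\mathcal B_i=\mathcal B_i'$.

The commutant $\mathcal B_0$ of these algebras is the matrix algebra of the switch factor in both structures. The full algebra is $\mathcal B_0\otimes\mathcal B_1\otimes\cdots\otimes\mathcal B_m$.

*Recovering the tables.* For $i\ge1$, split $\mathcal B_i$ into scalars and traceless matrices, and write $M^\circ$ for the traceless part of $M$. Comparing the two versions of (1) gives

$$\sigma(i)\otimes\rho_i(a)^\circ=\sigma'(i)\otimes\rho_i'(a)^\circ\qquad\text{for all }a.$$

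Some $\rho_i(a)^\circ$ is nonzero. So there is a constant $c_i\ne0$ with $\sigma(i)=c_i\sigma'(i)$ and $\rho_i'(a)^\circ=c_i\rho_i(a)^\circ$ for all $a$. The remaining part of (1) reads

$$\sum_{i\in J'}\frac{c_i\operatorname{tr}\rho_i(a)-\operatorname{tr}\rho_i'(a)}{d_i}\,\sigma'(i)=\sum_{j\notin J'}P_j'(a)\,\sigma'(j).$$

Since $k'_{\rm w}\ge1$, the matrices $\sigma'(j)$ are supported on disjoint sets of columns and are linearly independent. Hence there are no components outside $J'$, and $\rho_i'(a)=c_i\rho_i(a)$.

Both $\sum_a\rho_i(a)$ and $\sum_a\rho_i'(a)$ are similar to primitive stochastic matrices, so the Perron–Frobenius theorem gives $c_i=1$. Corresponding tables therefore have similar matrices, and they define the same stationary processes. These processes determine the alphabets, as their supports, and the orders, through their ranks. They also determine the tables, as their conditional probabilities. ∎

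*Proof of Theorem 3.* On the positive parameters of $\mathsf M$, the string probabilities $P_\theta(u)$ are rational functions of $\theta$ over $\mathbb Q$. Let $r$ be the transcendence degree of the field that they generate. It equals the maximal rank of their gradients.

Suppose that $r<\kappa(\mathsf M)$. On some open set, the level sets of $\theta\mapsto P_\theta$ are then the fibers of a submersion, and they have positive dimension. Almost every parameter is generic, so by Fubini's theorem some fiber contains infinitely many generic points. This contradicts Lemma 8.

Thus $r=\kappa(\mathsf M)$. At the given generic $\theta$, the numbers $P(u)$ therefore generate a field of transcendence degree $\kappa(\mathsf M)$.

These numbers also lie in $\mathbb Q(\theta')$, because the stationary vector of a recurrent class solves a linear system over that field. If $\kappa(\mathsf M')\le\kappa(\mathsf M)$, all the free coordinates of $\theta'$ must be algebraically independent. Lemma 8 now applies. ∎

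## Appendix B. The deinterleaving scheme: derivations

For a nonempty compact set $K\subseteq\Theta_{\mathsf M}$, put $\hat P_K(z^n)=\max_{\theta\in K,\,s}P_{\theta,s}(z^n)$. Write $\kappa=\kappa(\mathsf M)$.

**Lemma 9.** *For every $G\subseteq\mathcal A^n$,*

$$\sum_{z^n\in G}\hat P_K(z^n)\le(n+1)^{3\kappa}\max_{\theta\in K,\,s}P_{\theta,s}(G).$$

*Proof.* Given $s$, the joint probability of an output string and a switch string is zero or a monomial in the table entries, with exponents at most $n$. At most $2\kappa$ entries are not identically $1$. So at most $(n+1)^{2\kappa}$ monomials occur.

Choose a maximizer in $K$ for each monomial, and let $K_n$ be the set of these maximizers. Maximizing separately for each switch string gives

$$\hat P_K(z^n)\le\sum_s\sum_{\theta\in K_n}P_{\theta,s}(z^n).$$

There are $D\le2^\kappa\le(n+1)^\kappa$ initial states. Summing over $G$ proves the bound. ∎

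**Lemma 10.** *Let $P$ be stationary and ergodic, and suppose that no $\theta\in K$ represents $P$. Then there is $\delta>0$ such that, $P$-almost surely, $\hat P_K(z^n)\le e^{-\delta n}P(z^n)$ for all large $n$.*

*Proof.* Let $Q_\theta$ be the joint transition matrix, and let $P_{\theta,\nu}$ be the output law with initial distribution $\nu$. A superscript $r$ will denote the marginal on $r$ consecutive symbols.

If $\nu Q_\theta=\nu$, then $P_{\theta,\nu}$ is a mixture of the stationary laws of recurrent classes. An ergodic law is extreme among stationary laws, so $P_{\theta,\nu}\ne P$ for $\theta\in K$. The set of these pairs $(\theta,\nu)$ is compact, so a single marginal length $r$ distinguishes all of them from $P$. By compactness again, there is $\varepsilon>0$ such that, for all $\theta\in K$ and all $\nu$,

$$\|\nu Q_\theta-\nu\|\le\varepsilon\quad\Longrightarrow\quad\|P^r_{\theta,\nu}-P^r\|>2\varepsilon. \tag{6}$$

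Let $\hat p$ be the empirical distribution of the $r$-blocks of $z^n$. Let $\hat\nu$ be the empirical distribution of the joint states from which these blocks start. Under $P_{\theta,s}$, Azuma's inequality gives

$$\|\hat\nu Q_\theta-\hat\nu\|\le\varepsilon\qquad\text{and}\qquad\|\hat p-P^r_{\theta,\hat\nu}\|\le\varepsilon,$$

except with probability at most $Ce^{-2\delta n}$. For the second bound, the inequality is applied separately to the starting positions in each residue class modulo $r$. The constants $C,\delta>0$ do not depend on $\theta$ or $s$.

By (6), the set $G_n=\{z^n:\|\hat p-P^r\|\le\varepsilon\}$ has probability at most $Ce^{-2\delta n}$ under every $P_{\theta,s}$ with $\theta\in K$. Lemma 9 gives

$$P\bigl(z^n\in G_n,\ \hat P_K(z^n)>e^{-\delta n}P(z^n)\bigr)\le e^{\delta n}\sum_{z^n\in G_n}\hat P_K(z^n)\le C(n+1)^{3\kappa}e^{-\delta n}.$$

This bound is summable. By the ergodic theorem, $z^n\in G_n$ eventually almost surely. The Borel–Cantelli lemma completes the proof. ∎

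*Proof of Theorem 4.* Call a structure in $\mathfrak M$ *optimal* if it represents $P$ with the least possible number $\kappa_0$ of parameters. Fix an optimal structure $\mathsf M_0$. Since $P$ is a mixture over its initial states, $P(z^n)\le\hat P_{\mathsf M_0}(z^n)$.

A structure with $\kappa$ parameters has $m\le\kappa+1$, and its orders sum to at most $\kappa$. Hence there are at most $c^{\kappa+1}$ such structures, where $c$ depends only on $|\mathcal A|$.

Suppose that $\kappa=\kappa(\mathsf M')>\kappa_0$. Then $\kappa^2-\kappa_0^2\ge\kappa$, so the inequality $C_{\mathsf M'}\le C_{\mathsf M_0}$ implies

$$P(z^n)\le(n+1)^{-\beta\kappa}\hat P_{\mathsf M'}(z^n).$$

By Lemma 9, this event has probability at most $(n+1)^{-(\beta-3)\kappa}$. Summing over all such structures gives $O(n^{-(\beta-3)})$, which is summable because $\beta>4$. So eventually $\kappa(\hat{\mathsf M})\le\kappa_0$, almost surely.

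Only finitely many structures remain. By Lemma 10, those that cannot represent $P$ lose by a margin linear in $n$. Hence $\hat{\mathsf M}$ is eventually optimal.

For each optimal structure and each integer $j\ge1$, apply Lemma 10 to the parameters at distance at least $1/j$ from those representing $P$. The maximum likelihood is at least $P(z^n)$, so the maximizer eventually lies outside this set. Thus the distance from $\hat\theta$ to the parameters representing $P$ tends to zero almost surely.

Part 1 now follows from Theorem 3.

For part 2, consider any parameter representing $P$ in an optimal structure. All its rates are positive, since deleting an unused component would lower $\kappa$. With a memoryless switch and positive rates, each component can be advanced independently of the others. A recurrent class of the joint chain is therefore a product of recurrent classes of the components. So $P$ has the form (2), with finite-memory components.

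Each alphabet in the structure is the support of its component, and each order is minimal, since otherwise $\kappa$ could again be lowered. Theorem 2 now identifies the components of positive order, their rates, and their tables at all contexts of positive probability. It also identifies the combined memoryless part. Together with the convergence of $\hat\theta$, this proves part 2. ∎

## References

[1] T. Batu, S. Guha, and S. Kannan, "Inferring mixtures of Markov chains," *Proc. COLT*, LNCS 3120, 2004.

[2] G. Seroussi, W. Szpankowski, and M. J. Weinberger, "Deinterleaving finite memory processes via penalized maximum likelihood," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1108.5212.

[3] D. Gillblad, R. Steinert, and D. R. Ferreira, "Estimating the parameters of randomly interleaved Markov models," *Proc. ICDM Workshops*, 2009.

[4] A. Minot and Y. M. Lu, "Separation of interleaved Markov chains," *Proc. Asilomar Conf. Signals, Systems and Computers*, 2014.

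[5] N. Landwehr, "Modeling interleaved hidden processes," *Proc. ICML*, 2008.

[6] J. Bao, M. Zhu, Y. Li, and S. Wang, "Representation and de-interleaving of mixtures of hidden Markov processes," arXiv:2406.00416, 2024.

[7] J. Pinsolle, O. Goudet, C. Enderli, S. Lamprier, and J.-K. Hao, "Deinterleaving of discrete renewal process mixtures with application to electronic support measures," arXiv:2402.09166, 2024.

[8] E. S. Allman, C. Matias, and J. A. Rhodes, "Identifiability of parameters in latent structure models with many observed variables," *Ann. Statist.*, vol. 37, 2009.

[9] J. Berstel and C. Reutenauer, *Noncommutative Rational Series with Applications*. Cambridge Univ. Press, 2010.

[10] M. Fliess, "Sur divers produits de séries formelles," *Bull. Soc. Math. France*, vol. 102, 1974.

[11] S. Fomin and A. Zelevinsky, "Double Bruhat cells and total positivity," *J. Amer. Math. Soc.*, vol. 12, 1999.

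[12] D. E. Radford, "A natural ring basis for the shuffle algebra and an application to group schemes," *J. Algebra*, vol. 58, 1979.

[13] W. S. Gray, K. Ebrahimi-Fard, and A. Schmeding, "Decompositions of nonlinear input-output systems to zero the output," arXiv:2306.02187, 2023.

[14] J. C. Kieffer, "Strongly consistent code-based identification and order estimation for constrained finite-state model classes," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[15] E. Gassiat and S. Boucheron, "Optimal error exponents in hidden Markov models order estimation," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[16] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapters 1–3 and 7–9. Springer.

[17] S. Lang, *Algebra*, 3rd ed. Springer, 2002.
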